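# A short proof of the characterization of unconditional orthonormal spline bases in $H^1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gevorkyan, Kamont, Keryan and Passenbrunner proved that the orthonormal spline system of order $k$ is an unconditional basis of $H^1[0,1]$ if and only if its knot sequence is $(k-1)$-regular. We give a short proof of both implications, for every order and with multiple knots allowed. It uses only textbook facts about B-splines and atoms, together with Khinchin's inequality. The earlier proof rests on Shadrin's theorem (de Boor's conjecture) and on its refinement by Passenbrunner and Shadrin. We prove these too, in about a page.

## 1. The theorem

Fix $k\ge2$. Let $(t_n)_{n\ge2}$ be a dense sequence in $(0,1)$ in which no point occurs more than $k$ times. At *stage* $n\ge2$, put $M=n+k-1$ and list $t_2,\dots,t_n$ in order, together with $k$ copies of each endpoint:
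$$0=\tau_1=\dots=\tau_k<\tau_{k+1}\le\dots\le\tau_M<\tau_{M+1}=\dots=\tau_{M+k}=1 .$$
Write
$$I_i=[\tau_i,\tau_{i+1}],\qquad D_i=[\tau_i,\tau_{i+k-1}]\quad(2\le i\le M),\qquad E_i=[\tau_i,\tau_{i+k}]\quad(1\le i\le M).$$
An interval $I_i$ of positive length is a *cell*. We add a subscript $n$ when the stage matters.

Let $V_n$ be the space of splines of order $k$ with these knots. Its elements are polynomials of degree less than $k$ on each cell, and are $C^{k-1-\mu}$ at an interior knot of multiplicity $\mu$ (no condition if $\mu=k$). Let $V_1$ be the space of polynomials of degree less than $k$, and let $P_n$ be the orthogonal projection onto $V_n$.

The *orthonormal spline system* $(f_n)_{n\ge2-k}$ consists of the orthonormal polynomials $f_{2-k},\dots,f_1$ spanning $V_1$, followed by $L^2$-unit vectors $f_n\in V_n\ominus V_{n-1}$ for $n\ge2$.

An *atom* is either the constant $1$, or a function $a$ supported in an interval $\Gamma\subset[0,1]$ with $\int a=0$ and $\|a\|_\infty\le|\Gamma|^{-1}$. The space $H^1$ consists of the sums $\sum c_ja_j$ with atoms $a_j$ and $\sum|c_j|<\infty$. Its norm is the infimum of $\sum|c_j|$.

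The sequence $(t_n)$ is *$(k-1)$-regular* if no point occurs $k$ times and there is $\gamma\ge1$ such that, at every stage,
$$\gamma^{-1}|D_i|\le|D_{i+1}|\le\gamma|D_i|\qquad(2\le i<M).$$

**Theorem** ([GKKP]). *The system $(f_n)$ is an unconditional basis of $H^1$ if and only if $(t_n)$ is $(k-1)$-regular.*

### Earlier work

For dyadic knots, unconditionality is due to Wojtaszczyk [W] for $k=2$, following Carleson [Ca]. For higher orders see Sjölin–Strömberg [SS] and Chang–Ciesielski [CC]. Gevorkyan and Kamont [GK1] proved the theorem for $k=2$.

The only proof for general $k$ that I know is that of [GKKP]. It establishes a cycle of implications involving the square function, the maximal partial sum and a stopping-time atomic decomposition. For necessity it constructs a special subsequence of knots and bounds individual coefficients from below. It also imports three substantial results:

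- the theorem of [GK2] that $(f_n)$ is a Schauder basis of $H^1$ exactly when the knots are $k$-regular, which is used in both directions;
- Passenbrunner's theory of characteristic intervals [P];
- the Passenbrunner–Shadrin estimate for the inverse Gram matrix [PS].

The last of these rests on Shadrin's theorem [S] that $\|P_n\|_{L^\infty\to L^\infty}\le C_k$. The shortest earlier proof of that theorem known to me is von Golitschek's [Go].

### What is new

The statement is that of [GKKP], at full strength. The proof is new and assumes none of the results just listed.

1. **Decay (§3).** The map $f\mapsto xf-k\int^xf$ sends the spline space into itself. Testing a dual B-spline against its image gives the theorems of [S] and [PS] directly, without total positivity or sign patterns.
2. **Sufficiency (§4).** Regularity makes the $f_n$ satisfy the usual size and Hölder bounds for wavelets. The classical wavelet argument then applies. It needs no characteristic intervals, lower bounds for $f_n$, maximal functions or stopping times.
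3. **Necessity (§5).** We test the projections $P_n$ on a logarithm and on B-splines. This part is independent of §§3–4 and uses no estimate for an individual $f_n$.

The borrowed ideas are these. Passing from a tail inequality to geometric decay goes back to Demko [D] and de Boor (see [PS]). That $f_n$ involves only $k+1$ dual B-splines is used in [P]. The kernel and molecule argument is standard [CW, M]. The geometric picture in §5.2, a cluster of $k$ knots next to which each scale contributes a fixed amount, comes from [GK1, GKKP].

The additional square function and maximal function characterizations of $H^1$ in [GKKP] are neither used nor reproved here.

## 2. Standard facts and a reformulation

We use the following properties of the B-splines $N_1,\dots,N_M$; see [DL, Chapter 5].

**(B1)** They form a basis of $V_n$, are nonnegative, and sum to $1$. The function $N_i$ has support $E_i$ and depends only on $\tau_i,\dots,\tau_{i+k}$. For $\tau_{i+k-1}<x<\tau_{i+k}$, the B-spline recurrence gives
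$$N_i(x)=\prod_{\nu=1}^{k-1}\frac{\tau_{i+k}-x}{\tau_{i+k}-\tau_{i+\nu}} .$$

**(B2)** (De Boor's local stability, [DL, Chapter 5, Lemma 4.1].) If $s=\sum_i c_i(s)N_i$, then
$$|c_i(s)|\le C_k|E_i|^{-1}\int_{E_i}|s| .$$

**(B3)** (From the derivative formula.) If all $|D_j|>0$, then $N_i$ is Lipschitz on $[0,1]$ with constant at most $(k-1)/\min_j|D_j|$. The minimum is over $j\in\{i,i+1\}$ with $2\le j\le M$.

We also use the equivalence of $L^2$-atoms and bounded atoms [CW, Theorem A].

**(H)** If $g$ is supported in an interval $Q\subset[0,1]$ and $\int g=0$, then $\|g\|_{H^1}\le C|Q|^{1/2}\|g\|_2$.

Inequalities for a polynomial on a single cell will follow, by rescaling, from the equivalence of norms in finite dimensions.

Since $\max_i|E_{n,i}|\to0$, the splines $\sum_i g(\tau_{n,i})N_{n,i}$ converge uniformly to $g$ when $g$ is continuous. So the span of the $f_n$ is dense in $L^2$, and by (H) also in $H^1$. The biorthogonal functionals $\langle\cdot,f_n\rangle$ are continuous on $H^1$, because $\|\cdot\|_1\le\|\cdot\|_{H^1}$. Therefore $(f_n)$ is an unconditional basis if and only if the following holds.

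**(U)** *There is $K$ such that $T_\varepsilon=\sum_n\varepsilon_n\langle\cdot,f_n\rangle f_n$ has norm at most $K$ on $H^1$, for every finitely supported sequence $\varepsilon_n\in\{-1,0,1\}$.*

On the other side, $(k-1)$-regularity is equivalent to the following.

**(R)** *There is $\beta\ge2$ such that, at every stage, $\max(|E_{i-1}|,|E_i|)\le\beta|D_i|$ for $2\le i\le M$.*

Indeed, $E_1=D_2$, $E_M=D_M$, and $E_i=D_i\cup D_{i+1}$ otherwise. So regularity gives (R) with $\beta=1+\gamma$. Conversely, (R) forces all $|D_i|>0$ and gives regularity with $\gamma=\beta$.

We must prove that (R) and (U) are equivalent.

## 3. Decay of the dual B-splines

In this section the stage is fixed, no regularity is assumed, and constants depend only on $k$.

Define $N_i^*\in V_n$ by $\langle N_i^*,N_j\rangle=\delta_{ij}$. Then $c_j(s)=\langle s,N_j^*\rangle$ for $s\in V_n$. In particular,
$$N_i^*=\sum_j b_{ij}N_j,\qquad b_{ij}=\langle N_i^*,N_j^*\rangle .$$
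Let $E_{ij}$ be the convex hull of $E_i\cup E_j$.

**Proposition 1.** *There is $q\in(0,1)$, depending only on $k$, such that*
$$\text{(a)}\quad\int_{E_j}|N_i^*|\lesssim q^{|i-j|},\qquad\qquad\text{(b)}\quad|b_{ij}|\lesssim\frac{q^{|i-j|}}{|E_{ij}|}.$$

Since $P_ng=\sum_i\langle g,N_i^*\rangle N_i$, part (a) contains Shadrin's theorem. Part (b) is the estimate of [PS]. A reader willing to quote it, as the earlier proof does, can go straight to §4.

*Proof.* Fix $i$. Put $f=N_i^*$ and $m_r=\int_{E_r}|f|$. The indices $l,r$ are restricted to $\{1,\dots,M\}$.

*Step 1: localization.* For $l\ge i$, $\xi\in I_l$ and $s\in V_n$,
$$\Big|\int_\xi^1fs\Big|\le m_l\max_{l-k<r\le l}|c_r(s)|. \tag{1}$$
To see this, expand $s$ in B-splines. Those with $r>l$ are supported in $[\xi,1]$ and are orthogonal to $f$. Those with $r\le l-k$ vanish on $(\xi,1]$. The remaining ones sum to at most $1$ and vanish to the right of $E_l$.

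*Step 2: a tail inequality.* Let $l\ge i$ and $\xi=\tau_l$, and put
$$u(x)=(x-\xi)f(x)-k\int_\xi^xf .$$
On each cell the two terms of degree $k$ cancel. At each knot $u$ is at least as smooth as $f$. Hence $u\in V_n$.

If $l-k<r\le l$, then $\xi\in E_r$, so $\int_{E_r}|u|\le(k+1)|E_r|m_r$. Thus $|c_r(u)|\lesssim m_r$ by (B2). Applying (1) to $s=u$ and to $s=1$ gives
$$\int_\xi^1(x-\xi)f(x)^2\,dx=\int_\xi^1fu+\frac k2\Big(\int_\xi^1f\Big)^2\lesssim m_l\max_{l-k<r\le l}m_r .$$

On a cell $I=[v,v']\subset[\xi,1]$ the function $f$ is a polynomial, so
$$\Big(\int_I|f|\Big)^2\lesssim\int_I(x-v)f(x)^2\,dx\le\int_I(x-\xi)f(x)^2\,dx .$$
Each $E_r$ with $r\ge l$ consists of at most $k$ such cells, and each cell lies in at most $k$ of the $E_r$. Therefore
$$R_l:=\sum_{r\ge l}m_r^2\le C\,m_l\max_{l-k<r\le l}m_r\qquad(l\ge i). \tag{2}$$

*Step 3: proof of (a).* Take $l=i$ in (2) and add the mirror-image inequality obtained from $x\mapsto1-x$. This gives $\sum_rm_r^2\lesssim m_i\max_rm_r$, and hence $\sum_rm_r^2\lesssim m_i^2$. By Cauchy–Schwarz and (B2),
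$$m_i^2\le|E_i|\,\|f\|_2^2=|E_i|\,c_i(f)\lesssim m_i .$$
So $m_i\lesssim1$ and $R_i\lesssim1$.

For $i\le l\le M-k$, inequality (2) at the index $l+k-1$ gives $R_{l+k}\le C(R_l-R_{l+k})$. That is,
$$R_{l+k}\le\frac{C}{C+1}\,R_l .$$
Iterating proves (a) for $j\ge i$. Reflection proves it for $j\le i$.

*Step 4: proof of (b).* We may assume $i\le j$. Let $I_l$ be a longest cell in $E_{ij}$, so that $i\le l\le M$, and take $\xi\in I_l$. For $l-k<r\le l$ we have $E_r\supset I_l$, so (B2) and (a) give $|c_r(N_j^*)|\lesssim q^{|j-l|}/|I_l|$. By (1) and (a),
$$\Big|\int_\xi^1N_i^*N_j^*\Big|\lesssim\frac{q^{|l-i|+|j-l|}}{|I_l|}\le\frac{q^{j-i}}{|I_l|}.$$
Reflection exchanges the roles of $i$ and $j$ and gives the same bound for the integral over $[0,\xi]$. Finally, $|E_{ij}|\le(j-i+k)|I_l|$, and the factor $j-i+k$ is absorbed by increasing $q$. ∎

## 4. Sufficiency: (R) implies (U)

Assume (R). Constants now depend on $k$ and $\beta$. Choose $\delta\in(0,1)$ with $q\le\beta^{-3\delta}$.

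For $n\ge2$, write $t_n=\tau_{n,p}$, where $k<p\le M$, and define
$$h_n=\min_{p-k\le i\le p}|E_{n,i}|,\qquad w_n(x)=\Big(1+\frac{|x-t_n|}{h_n}\Big)^{-1-2\delta}.$$

**Lemma 2.** *For $n\ge2$ and $x,y\in[0,1]$,*
$$|f_n(x)|\lesssim h_n^{-1/2}w_n(x),\qquad|f_n(x)-f_n(y)|\lesssim h_n^{-1/2-\delta}|x-y|^\delta\big(w_n(x)+w_n(y)\big). \tag{3}$$
*Moreover, an interval of length $h$ contains $t_n$ for at most $k$ indices $n$ with $h_n>h$.*

*Proof.* Work at stage $n$. Fix $j$ and put $d=|j-p|$. Since $D_i\subset E_{i-1}\cap E_i$, the lengths of neighbouring supports differ by a factor of at most $\beta$. Consequently
$$|E_j|\ge\beta^{-d}h_n,\qquad1+|x-t_n|/h_n\lesssim\beta^d\quad(x\in E_j). \tag{4}$$

If $i\notin[p-k,p]$, then $N_i$ does not use the new knot, so $N_i\in V_{n-1}$ and $\langle f_n,N_i\rangle=0$. If $i\in[p-k,p]$, then $|\langle f_n,N_i\rangle|\le|E_i|^{1/2}\lesssim h_n^{1/2}$, and $|E_{ij}|\ge\max(h_n,|x-t_n|)$ for $x\in E_j$. Proposition 1(b) and (4) therefore give, for every $x\in E_j$,
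$$|c_j(f_n)|=\Big|\sum_{i=p-k}^pb_{ij}\langle f_n,N_i\rangle\Big|\lesssim\frac{h_n^{1/2}q^d}{h_n+|x-t_n|}\lesssim h_n^{-1/2}\beta^{-\delta d}w_n(x).$$
Also, by (B3), (R) and (4),
$$|N_j(x)-N_j(y)|\lesssim\min\Big(1,\frac{|x-y|}{|E_j|}\Big)\le\beta^{\delta d}h_n^{-\delta}|x-y|^\delta .$$
At most $k$ B-splines are nonzero at any point, so both bounds in (3) follow by summing over $j$.

For the last assertion, suppose there were $k+1$ such indices, and let $n$ be the largest. At stage $n$ the interval contains $k+1$ consecutive knots including $\tau_p$. Then $h_n\le h$, a contradiction. ∎

**Summing over scales.** For $h\in2^{\mathbb Z}$ let $G_h=\{n\ge2:h<h_n\le2h\}$. The last assertion of Lemma 2 gives $\sum_{n\in G_h}w_n(x)\lesssim1$. One of $x,y$ is at distance at least $|x-y|/2$ from $t_n$, so
$$w_n(x)w_n(y)\lesssim(1+|x-y|/h)^{-1-2\delta}\big(w_n(x)+w_n(y)\big)\qquad(n\in G_h).$$
Hence, for $x\ne y$,
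$$\sum_{n\ge2}h_n^{-1-\delta}w_n(x)w_n(y)\lesssim\sum_{h\in2^{\mathbb Z}}\frac{h^\delta}{(h+|x-y|)^{1+2\delta}}\lesssim|x-y|^{-1-\delta}. \tag{5}$$

**The image of an atom.** The $k$ polynomial terms of $T_\varepsilon$ are bounded on $H^1$, so we may assume $\varepsilon_n=0$ for $n\le1$. Then $T_\varepsilon1=0$. The finite sum $T_\varepsilon$ is continuous from $L^1$ to $H^1$, so it suffices to bound it uniformly on atoms of mean zero.

Let $a$ be such an atom, on an interval $\Gamma$ of length $r$ and centre $z$, and put $g=T_\varepsilon a$. By orthonormality, $\int g=0$ and $\|g\|_2\le r^{-1/2}$. Moreover,
$$g(x)=\int_\Gamma\sum_n\varepsilon_nf_n(x)\big(f_n(y)-f_n(z)\big)a(y)\,dy .$$
If $|x-z|\ge r$, then $|x-y|\ge|x-z|/2$ for $y\in\Gamma$. So (3) and (5) give
$$|g(x)|\lesssim r^\delta|x-z|^{-1-\delta}\qquad(|x-z|\ge r). \tag{6}$$

Thus $g$ is a molecule, and the usual decomposition bounds its norm. For $j\ge0$ let $Q_j=[0,1]\cap[z-2^jr,z+2^jr]$. Let $\mu_j$ be the mean of $g$ on $Q_j$, and put $g_j=(g-\mu_j)\mathbf 1_{Q_j}$. Then $g_j=g$ for large $j$, and $\|g_0\|_{H^1}\lesssim1$ by (H).

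From $\int g=0$ and (6) we get $|\mu_j||Q_j|\lesssim2^{-j\delta}$. Also $|Q_{j+1}|\le2|Q_j|$. Therefore
$$g_{j+1}-g_j=g\mathbf 1_{Q_{j+1}\setminus Q_j}-\mu_{j+1}\mathbf 1_{Q_{j+1}}+\mu_j\mathbf 1_{Q_j}$$
is bounded by $C2^{-j\delta}/|Q_{j+1}|$. It has mean zero and is supported in $Q_{j+1}$, so its $H^1$ norm is at most $C2^{-j\delta}$. Summing gives $\|g\|_{H^1}\lesssim1$, which proves (U). ∎

## 5. Necessity: (U) implies (R)

Assume (U). Constants now depend on $k$ and $K$. For a bounded function $g$, define its BMO norm by
$$\|g\|_*=\sup\{|\langle g,a\rangle|:a\text{ an atom}\}.$$
Directly from the definitions, $|\langle g,f\rangle|\le\|g\|_*\|f\|_{H^1}$. Since $P_n$ is self-adjoint, (U) gives $\|P_ng\|_*\le K\|g\|_*$.

We ignore the values of splines at knots, and write $\operatorname{osc}=\sup-\inf$.

**Lemma 3.** *For $s\in V_n$ and $2\le i\le M$, we have $\operatorname{osc}_{E_{i-1}\cup E_i}s\lesssim\|s\|_*$.*

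*Proof.* On a cell $I$ the spline is a polynomial. Writing $s_I$ for its mean there, we have
$$\operatorname{osc}_Is\lesssim|I|^{-1}\int_I|s-s_I|\le2\|s\|_* .$$
The jump of $s$ at an interior knot $\tau$ is at most $2\|s\|_*$ in absolute value: test against the atom $(\mathbf 1_{[\tau,\tau+\eta]}-\mathbf 1_{[\tau-\eta,\tau]})/(2\eta)$ and let $\eta\to0$. The set $E_{i-1}\cup E_i$ consists of at most $k+1$ adjacent cells. ∎

### 5.1. Neighbouring supports are comparable

We claim that there is $\kappa\ge1$ such that, at every stage,
$$\kappa^{-1}|E_i|\le|E_{i-1}|\le\kappa|E_i|\qquad(2\le i\le M). \tag{7}$$

Suppose $|i-j|=1$ and $L=|E_i|>\ell=|E_j|$. Pick $z\in E_j$ and set
$$g(x)=\min\Big(\log\frac L\ell,\ \log^+\frac L{|x-z|}\Big),\qquad s=P_ng .$$
Then $\|g\|_2^2\le2L\int_0^1\log^2t\,dt=4L$. Also $\|g\|_*\lesssim1$, because $\int g\le2$ and $g$ is a $1$-Lipschitz function of $\log|x-z|$, which has bounded mean oscillation. Hence $\|s\|_*\lesssim1$.

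Since $\|s\|_2^2\le4L$, we have $\inf_{E_i}s\le2$. On the other hand, $g=\log(L/\ell)$ on $E_j$ and $\langle s,N_j\rangle=\langle g,N_j\rangle$, so $\sup_{E_j}s\ge\log(L/\ell)$. Lemma 3 now gives $\log(L/\ell)\le2+C$. This proves (7).

### 5.2. The intervals $D_i$ cannot be too short

Fix a stage $n_0$ and an interval $D=D_{n_0,i}=[\alpha,\alpha']$, possibly a single point. By (7), it suffices to prove that $|E_{n_0,i}|\lesssim|D|$.

*Following one B-spline.* Follow the knot $\tau_{n_0,i}$ through the later stages, listing each new knot after any older knots equal to it. Let $i_n$ be its index at stage $n\ge n_0$, and put
$$\phi_n=N_{n,i_n},\qquad e_n=|E_{n,i_n}|>0 .$$
The sequence $e_n$ is nonincreasing, and it tends to $0$ by density. The support of $\phi_n$ is either that of $\phi_{n+1}$, or the union of that support with its right neighbour. So (7) gives
$$e_{n+1}\ge e_n/(1+\kappa). \tag{8}$$

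Call $n\ge n_0$ *good* if $e_n\ge2\kappa|D|$. At a good stage the original $k$ knots of $D$ are still consecutive, since otherwise $e_n\le|D|$. Thus $D_{n,i_n}=D$, and $D$ has an adjacent cell on each side, with lengths
$$|E_{n,i_n}|-|D|\ge\frac{e_n}2\quad\text{(right)},\qquad|E_{n,i_n-1}|-|D|\ge\frac{e_n}{2\kappa}\quad\text{(left)}.$$

Consider the increment across $D$,
$$\lambda(s)=s(\alpha'+)-s(\alpha-).$$
For good $n$ and $s\in V_n$,
$$|\lambda(s)|\lesssim\|s\|_*,\qquad|\lambda(s)|\le C_1e_n^{-1/2}\|s\|_2,\qquad\lambda(\phi_n)\ge2^{1-k}. \tag{9}$$
The first bound is Lemma 3. The second is the polynomial inequality $\sup_I|s|\lesssim|I|^{-1/2}\|s\|_2$ on the two adjacent cells. For the third, $\phi_n(\alpha-)=0$, while at $x=\alpha'$ each factor of the product in (B1) is at least $1/2$.

*Counting good scales.* Fix $A\ge2$ with $C_1A^{-1/2}\le2^{-k}$. For $j\ge1$, let $n_j$ be the first stage with $e_{n_j}\le e_{n_{j-1}}/A$. By (8),
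$$e_{n_j}\ge\big(A(1+\kappa)\big)^{-j}e_{n_0}. \tag{10}$$

Suppose $n_J$ is good for some $J\ge1$. Then so are $n_0,\dots,n_{J-1}$. Put
$$\Delta_j=P_{n_j}-P_{n_{j-1}},\qquad s=\sum_{j=1}^J\Delta_j\phi_{n_j}\in V_{n_J}.$$
Since $\|P_{n_{j-1}}\phi_{n_j}\|_2\le\|\phi_{n_j}\|_2\le e_{n_j}^{1/2}$, the last two bounds in (9) give
$$\lambda(\Delta_j\phi_{n_j})=\lambda(\phi_{n_j})-\lambda(P_{n_{j-1}}\phi_{n_j})\ge2^{1-k}-C_1A^{-1/2}\ge2^{-k}.$$
Hence $\lambda(s)\ge2^{-k}J$.

Now let $a$ be any atom. Using $0\le\phi_{n_j}\le1$, Cauchy–Schwarz, Khinchin's inequality for independent random signs, and (U), we get
$$|\langle s,a\rangle|\le\sum_{j=1}^J\|\Delta_ja\|_1\le\sqrt J\,\Big\|\Big(\sum_{j=1}^J|\Delta_ja|^2\Big)^{1/2}\Big\|_1\lesssim\sqrt J\ \mathbb E\Big\|\sum_{j=1}^J\pm\Delta_ja\Big\|_1\le K\sqrt J .$$
So $\|s\|_*\lesssim\sqrt J$, and the first bound in (9) yields $J\lesssim\sqrt J$.

Consequently there is an integer $J_0$, depending only on $k$ and $K$, such that $n_{J_0}$ is not good. By (10),
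$$2\kappa|D|>e_{n_{J_0}}\ge\big(A(1+\kappa)\big)^{-J_0}|E_{n_0,i}| .$$
This proves (R), and in particular rules out $|D|=0$. The proof of the theorem is complete. ∎
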